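\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathsf{F}}
\newcommand{\A}{{\bullet}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The spherical multi-$p$ spin glass model: exponentially many
glass-to-glass transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the static phases of a spherical spin glass with any number
$n$ of competing interactions follow one another on cooling. The order
parameter evolves in stages of two kinds. In the first, a continuous part
grows at its top. In the second, a step opens at the top and the levels below
it retrace their earlier history backwards, which can double the number of
phases. We deduce a bound on the number of transitions in terms of the
inflection points of one elementary function of the couplings, and we prove
that it is attained for every number of inflection points. No model with $n$
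interactions has more than $2^{n+1}-3$ transitions, and some have at least
$3\cdot2^{n-1}-3$. All transitions but the first are between two glasses.
\end{abstract}

\maketitle

Mean-field spin glasses are among the few systems for which one can ask how
many different amorphous states a single material goes through as it is
cooled. Spherical models suit this question because their free energy is an
explicit functional of the order parameter.\cite{CS} With one $p$-spin
interaction there is one transition, from the paramagnet (PM) to a glass with
one step of replica symmetry breaking (1RSB). Nieuwenhuizen\cite{Nie} noticed
that competing interactions can produce full replica symmetry breaking (FRSB).
Crisanti and Leuzzi\cite{CL04,CL06} solved the $2+p$ model and found four
phases, PM, 1RSB, FRSB and a mixed 1-FRSB phase, with transitions from one
glass to another. Following a comment by Krakoviack,\cite{Kra} they found a
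2RSB phase and further mixed phases in the $s+p$ model.\cite{CL07}

A good deal is now known rigorously about the phases at a fixed temperature.
The free energy formula was proved by Talagrand and by
Chen.\cite{Tal06,Chen} Jagannath and Tobasco\cite{JT18} confined the order
parameter to a finite dimensional family, determined by the convexity of the
same function that is used in Refs.~\onlinecite{CS,CL06}. At zero temperature
Auffinger and Zeng\cite{AZeng} gave 2RSB examples, Auffinger and
Zhou\cite{AZhou} classified the $s+p$ models, and Zhou\cite{Zhou} showed that
$n$ interactions allow at most $n+1$ isolated overlaps. Long chains of
transitions have been built by adding interactions of very high order.
Talagrand\cite{Tal00} obtained in this way spherical models in which new
overlap scales appear one after another on cooling, and Aronow and
Lopatto\cite{AL} obtained Ising models with transitions from $k$ to $k+1$
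steps for every $k$. In these constructions each new interaction supplies one
new level. To our knowledge neither the general order of the phases nor the
largest possible number of transitions has been determined.

The aim of this paper is to settle the first question and to answer the second
exactly in terms of inflection points, and within a constant factor in terms
of $n$. Although the number of levels at one temperature is at most linear in
$n$, the number of transitions can be of order $2^n$. The reason is that an
existing hierarchy can be undone, in reverse order, underneath a new step. The
sequence FRSB, 1-FRSB, 1RSB of the $2+p$ model is the first instance of this
mechanism. The doubling recalls the exponentially long regularization paths
found in statistics by G\"artner, Jaggi and Maria and by Mairal and
Yu,\cite{GJM,MY} although we use none of their results.

Section~\ref{model} defines the model. In Sec.~\ref{static} we derive the rule
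that governs the order parameter on cooling, and in Sec.~\ref{count} we count
the transitions. Appendices~\ref{app:prof} and \ref{app:comp} prove the
properties of the solutions used in Sec.~\ref{static}.
Appendix~\ref{app:zones} relates inflection points to the number of
interactions. Appendices~\ref{app:casc} and \ref{app:models} construct the
models with many transitions.

\section{The Model}
\label{model}

We consider $N$ real spins with $\sum_k\sigma_k^2=N$, no external field, and
\begin{equation}
{\cal H}(\sigma)=\sum_{i=1}^n\ \sum_{k_1,\dots,k_{p_i}=1}^N
J^{(p_i)}_{k_1\dots k_{p_i}}\,\sigma_{k_1}\cdots\sigma_{k_{p_i}} .
\end{equation}
Here $2\le p_1<\dots<p_n$ are integers with $p_n\ge3$. The couplings are
independent centered Gaussian variables of variance $c_iN^{1-p_i}$, with
$c_i>0$. Then
$\overline{{\cal H}(\sigma){\cal H}(\sigma')}=N\xi(\sigma\cdot\sigma'/N)$, and
everything is expressed through
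\begin{equation}
\xi(q)=\sum_{i=1}^n c_i\,q^{p_i},\qquad D(q)=\frac1{\sqrt{\xi''(q)}} .
\end{equation}
In the notation of Ref.~\onlinecite{CL06}, $g=\beta^2\xi$ and
$D=\beta/\sqrt{\Sigma}$.

The function $D$ is decreasing and does not depend on the temperature. Its
second derivative has the sign of the nonzero polynomial
$3(\xi''')^2-2\xi''\xi''''$. Thus $D$ has a finite number $r$ of inflection
points in $(0,1)$. They cut $[0,1]$ into $r+1$ closed intervals on which $D$
is alternately strictly concave and strictly convex. We call these the
\emph{concave} and \emph{convex zones}. If $p_1\ge3$ then $D(0)=\infty$ and
the first zone is convex.

\section{The Static Solution}
\label{static}

\subsection{Phases and Transitions}

For a probability measure $\mu$ with compact support in $[0,1)$ put
$x(q)=\mu([0,q])$ and $\chi(q)=\int_q^1x(s)\,ds$, and take any $\hat q<1$ with
$x(\hat q)=1$. The free energy per spin is\cite{CS,Tal06,Chen}
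\begin{equation}
-\beta\Phi=\frac{1+\ln2\pi}2+\frac12\min_\mu\left[\beta^2\!\int_0^1\!
x\,\xi'\,dq+\int_0^{\hat q}\frac{dq}{\chi(q)}+\ln(1-\hat q)\right],
\end{equation}
and the minimizer $\mu_\beta$ is unique.

We shall see that $\supp\mu_\beta$ has finitely many connected components. We
list them from left to right, writing $\A$ for an isolated point and $\F$ for
an interval, and call the resulting word the \emph{scheme}. The PM, 1RSB, 2RSB,
FRSB and 1-FRSB phases have schemes $\A$, $\A\A$, $\A\A\A$, $\F$ and $\F\A$. A
\emph{transition} is a value of $\beta$ in no neighborhood of which the scheme
is constant.

For a positive continuous function $\phi$ define
\begin{equation}
h_\phi(s)=\int_0^s\frac{s-t}{\phi(t)^2}\,dt-\xi(s).
\end{equation}
Then $h_\phi(0)=h_\phi'(0)=0$, and $h_\phi''=\phi^{-2}-D^{-2}$ has the sign of
$D-\phi$. We use two published optimality results.
\begin{itemize}
\item $\mu=\mu_\beta$ if and only if $\mu$ is carried by the set where
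$h_{\beta\chi}$ attains its infimum over $[0,1)$ (Proposition 2.1 of
Ref.~\onlinecite{Tal06}; see also Ref.~\onlinecite{JT18}).
\item For every $q\in(0,1)$ there is a positive, continuous, concave,
non-increasing $\phi$ on $[0,q]$ such that $h_\phi'(q)=0$ and $h_\phi$ attains
its minimum over $[0,q]$ at $q$ and on the support of the measure with
distribution function $-\phi'$. This is the zero temperature solution for the
mixture $s\mapsto\xi(qs)$, after rescaling (Theorems 1 and 2 of
Ref.~\onlinecite{ChenSen}; see also Ref.~\onlinecite{JT17}).
\end{itemize}
In both cases the lowest of the points named is $0$. If it were some $a>0$,
then $\phi$ would be constant on $[0,a]$. The function $h'_\phi$ would be
strictly concave there and vanish at both ends, giving $h_\phi(a)>h_\phi(0)$.
So the minimum value is always $h_\phi(0)=0$.

\subsection{The Partial Solutions}

We call $\phi$ \emph{admissible} on $[0,b]$ if it is positive, continuous,
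concave and non-increasing, if $h_\phi\ge0$, and if $h_\phi=0$ on the support
of the measure $\nu=-\phi''$ on $(0,b)$. A \emph{$q$-profile} is an admissible
function on $[0,q]$ with $h_\phi(q)=h'_\phi(q)=0$. It exists by the second
result above, and it is unique by (C1) below. We denote it by $\phi_q$ and
write
\begin{equation}
h_q=h_{\phi_q},\qquad y(q)=-\phi_q'(q^-),\qquad S(q)=\{0,q\}\cup\supp\nu ,
\qquad S(0)=\{0\}.
\end{equation}
The scheme of $q$ is that of the set $S(q)$.

If $\phi$ is admissible and $h_\phi(a)=0$ at an interior point, then
$h'_\phi(a)=0$, so the restriction of $\phi$ to $[0,a]$ is $\phi_a$. This
reduction to the ground state of a smaller sphere is familiar from the work of
Subag.\cite{Subag} Appendix~\ref{app:prof} proves the following.
\begin{itemize}
\item[(P1)] $S(q)$ is a finite union of points and intervals. On the intervals
$\phi_q=D$, and between components $\phi_q$ is affine.
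\item[(P2)] $\phi_q(q)\le D(q)$. In case of equality, $y(q)\le-D'(q)$.
\item[(P3)] The function $s\mapsto\phi_q(qs)$ depends continuously on $q$, in
the uniform norm on $[0,1]$.
\end{itemize}
We call $q$ \emph{marginal} if $\phi_q(q)=D(q)$, and \emph{stable} otherwise.
The stable set is open by (P3), and a stable $q$ is isolated in $S(q)$.
Whenever $q$ is isolated in $S(q)$ we let $P(q)$ be the preceding point of
$S(q)$. By restriction,
\begin{equation}
\label{eq:parent}
S(q)=S(P(q))\cup\{q\}.
\end{equation}

Our main tool compares two admissible functions $\phi_1,\phi_2$ on the same
interval $[0,b]$. Put
\begin{equation}
G=h_{\phi_2}-h_{\phi_1},\qquad\psi=\phi_2-\phi_1 ,
\end{equation}
so that $G''$ has the sign of $-\psi$. Appendix~\ref{app:comp} proves three
properties. In the last two, $G(s)>0$ and $s_0$ is the last zero of $G$ before
$s$.
\begin{itemize}
\item[(C1)] If $G(s)=0$ and $G'(s)\psi(s)\ge0$ at some $s>0$, then
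$\phi_1=\phi_2$ on $[0,s]$.
\item[(C2)] Either $\psi(s)>0$ and $\psi'(s^-)>0$, or $\psi(s)\le0$ and
$G'(s)>0$.
\item[(C3)] If $s_0>0$ and $\phi_1$ is affine on $[s_0,b]$, then $G'>0$ on
$(s_0,b]$.
\end{itemize}

\subsection{The Continuous and the Reversal Stages}
\label{stages}

We now follow $S(q)$ as $q$ increases from $0$ to $1$.

\emph{Concave zones.} Let $v$ be marginal and let $D$ be concave on $[v,q]$.
Continue $\phi_v$ by $D$ on $[v,q]$. The result is concave by (P2), so it is
$\phi_q$. Hence $q$ is marginal and
\begin{equation}
\label{eq:cont}
S(q)=S(v)\cup[v,q].
\end{equation}
The same holds with $v=0$ if the first zone is concave. The marginal points of
a concave zone, if any, therefore form an interval that reaches its right end.

\emph{Convex zones.} Let $q_2$ be marginal and let $D$ be convex on
$[q_1,q_2]$, with $q_1<q_2$. Then $D-\phi_{q_2}$ is strictly convex there. It
vanishes at $q_2$ with non-positive left derivative, by (P2), so it is positive
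on $[q_1,q_2)$. Thus $h_{q_2}'<0<h_{q_2}$ on $[q_1,q_2)$, which excludes
$q_1=0$. Compare $\phi_1=\phi_{q_1}$ with $\phi_2=\phi_{q_2}$ on $[0,q_1]$. We
have $G(q_1)>0>G'(q_1)$, and (C2) gives
$\phi_{q_1}(q_1)<\phi_{q_2}(q_1)<D(q_1)$. So $q_1$ is stable. A convex zone
therefore contains at most one marginal point, and none if it is the first
zone.

It follows that $(0,1)$ splits into finitely many consecutive \emph{stages}.
A \emph{continuous stage} is a non-degenerate component of the marginal set,
without its left end. A \emph{reversal stage} is a component $(u,v)$ of the
stable set, together with $v$ if $v<1$. Each continuous stage lies in a concave
zone. The left end $u$ of a reversal stage lies in a convex zone and is not its
right end. Each zone accounts in this way for at most one stage.

\emph{Monotonicity of $P$.} On a reversal stage $P$ is defined everywhere.
Indeed, $v$ is isolated in $S(v)$, since otherwise the points just below it
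would be marginal. Take $q_1<q_2$ in the stage and suppose that
\begin{equation}
\label{eq:close}
h'_{q_2}<0\quad\text{on }[q_1,q_2).
\end{equation}
Again $G(q_1)>0>G'(q_1)$. Let $s_0$ be the last zero of $G$ before $q_1$. By
(C3), either $s_0=0$ or $\phi_{q_1}$ is not affine on $[s_0,q_1]$. In both
cases $P(q_1)\ge s_0$. On the other hand $h_{q_2}>0$ on $(s_0,q_2)$, so
$P(q_2)\le s_0$. Hence $P(q_2)\le P(q_1)$.

By (P3), $h_q''>0$ on $[q-\eta,q]$, with $\eta>0$ uniform on compact subsets of
$(u,v)$. So Eq.~(\ref{eq:close}) holds for all nearby pairs in $(u,v)$. It also
holds for $q_2=v$ and $q_1$ near $v$, because to the left of $v$ the function
$h_v$ is analytic, non-negative and not identically zero. Thus $P$ is
non-increasing on the whole stage. Since $P(q)\le P(q')<q'$ for all
$q'\in(u,q)$, we conclude that
\begin{equation}
\label{eq:rev}
\text{on a reversal stage $P$ is non-increasing, with values in $[0,u]$.}
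\end{equation}
Equations~(\ref{eq:parent}) and (\ref{eq:rev}) explain the name. While the top
overlap $q$ increases, the rest of the support runs backwards through sets that
have already occurred, possibly skipping some.

\subsection{The Dependence on Temperature}
\label{temp}

Let $q_\beta=\max\supp\mu_\beta$. The function $\beta\chi$ is admissible on
every $[0,b]$ with $b<1$, and its restriction to $[0,q_\beta]$ is the
$q_\beta$-profile. Therefore
\begin{equation}
\label{eq:supp}
\supp\mu_\beta=S(q_\beta).
\end{equation}
When $q_\beta>0$ we have $\phi_{q_\beta}(q_\beta)=\beta(1-q_\beta)$, so
marginality is the usual marginal condition. For $\beta\le D(1)$ we have
$\beta(1-s)\le D(s)$, and $q_\beta=0$.

The overlap $q_\beta$ is non-decreasing in $\beta$. To see this, let
$\beta_1<\beta_2$, $\phi_i=\beta_i\chi_i$ and $q_i=q_{\beta_i}$, and suppose
$q_2<q_1$. On $[q_2,1)$ we have $\psi(s)\ge(\beta_2-\beta_1)(1-s)>0$. Also
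$G(q_2)\le0\le G(q_1)$. Let $s$ be the first point of $[q_2,q_1]$ at which
$G\ge0$. Then $G(s)=0$ and $G'(s)\ge0$; for $s=q_2$ this holds because both
$h_{\phi_i}$ vanish there. If $s>0$, this contradicts (C1). If $s=0$, then
$G''<0$ on $(0,1)$ and $G(q_1)<0$, again a contradiction.

Cooling thus runs through the stages in their order, although $q_\beta$ may
jump. Conversely, suppose that
\begin{equation}
\label{eq:real}
y(q)<\frac{\phi_q(q)}{1-q}\qquad\text{and}\qquad
\frac{D(s)}{1-s}\ \text{ is non-decreasing on }[q,1).
\end{equation}
Put $\beta=\phi_q(q)/(1-q)$ and continue $\phi_q$ by $\beta(1-s)$. The
continuation stays below $D$, and the whole function equals $\beta\chi$ for a
probability measure that satisfies the optimality criterion. Hence
$q=q_\beta$.

\section{The Number of Transitions}
\label{count}

\subsection{The Bound in Terms of the Zones}

Let ${\cal N}(t)$ be the least number of consecutive intervals, single points
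allowed, that partition $[0,t]$ and on each of which the scheme of $q$ is
constant. Then ${\cal N}(0)=1$. By Eq.~(\ref{eq:cont}) the scheme is constant
on a continuous stage, which therefore adds at most one to ${\cal N}$. By
Eqs.~(\ref{eq:parent}) and (\ref{eq:rev}) a reversal stage $(u,v]$ needs at
most ${\cal N}(u)$ intervals, so it at most doubles ${\cal N}$. Omitting a stage
can only lower the count. With Eq.~(\ref{eq:supp}) and the monotonicity of
$q_\beta$ this gives the upper bound in our first result.

\medskip
\noindent\emph{Start from the number $1$ and go through the zones from left to
right, adding one for each concave zone and doubling for each convex zone. If
the outcome is ${\cal N}$, the model has at most ${\cal N}-1$ transitions. For
every finite alternating sequence of zones there is a model with these zones
and exactly ${\cal N}-1$ transitions.}
\medskip

\noindent The models that attain the bound are constructed in
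Appendices~\ref{app:casc} and \ref{app:models}. Solving the recursion gives
\begin{equation}
\label{eq:table}
\begin{array}{l|cc}
{\cal N}-1 & r=2k & r=2k+1\\ \hline
\text{first zone concave}\ \ & \ 3\cdot2^{k}-2\ & \ 3\cdot2^{k+1}-3\\
\text{first zone convex} & 2^{k+2}-3 & 2^{k+2}-2
\end{array}
\end{equation}
The largest numbers of transitions for $r=0,1,2,\dots$ inflection points are
therefore exactly $1,3,5,9,13,21,29,\dots$

When the bound is attained, no stage is missing and every reversal visits all
the earlier phases. The list of phases is then generated by reflection, like a
Gray code. A concave zone appends the last scheme with its final $\A$ turned
into $\F$. A convex zone appends the whole list in reverse order, with $\A$
added to each scheme. For the zones concave, convex, concave, convex, cooling
produces
\begin{equation}
\A,\quad\F,\quad\F\A,\quad\A\A,\quad\A\F,\quad\A\F\A,\quad\A\A\A,\quad
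\F\A\A,\quad\F\A,\quad\A\A .
\end{equation}
The first four entries are the phases of the $2+p$ model.

\subsection{The Bound in Terms of the Interactions}

Appendix~\ref{app:zones} shows that $n$ interactions allow at most $n-1$
concave zones. The largest count then comes from $2n-1$ zones that begin and
end with a convex one, that is, from $r=2n-2$ in the second row of
Eq.~(\ref{eq:table}). In the other direction, Appendices~\ref{app:casc} and
\ref{app:models} give models with $n$ interactions and $n-1$ complete
doublings after the 1RSB phase. This is our second result.

\medskip
\noindent\emph{The largest number ${\cal T}_n$ of transitions in a model with
$n\ge2$ interactions satisfies}
\begin{equation}
\label{eq:main}
3\cdot2^{n-1}-3\ \le\ {\cal T}_n\ \le\ 2^{n+1}-3 .
\end{equation}

For example, some model with ten interactions has at least $1533$ transitions,
and none has more than $2045$. Since $q_\beta$ is non-decreasing, the PM phase
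never returns, and every transition after the first is between two glasses.

For $n=2$ there is at most one concave zone, and the rule fixes the order of
the phases. In the $2+p$ model with $p\ge4$ the first zone is concave, so the
phases met on cooling form a sublist of PM, FRSB, 1-FRSB, 1RSB. In the $s+p$
model with $s\ge3$ they form a sublist of
\begin{equation}
\A,\quad\A\A,\quad\A\F,\quad\A\F\A,\quad\A\A\A,\quad\A\A .
\end{equation}
These are the phases found in Refs.~\onlinecite{CL06,CL07}. Here their order is
proved for all exponents and couplings.

\section{Conclusions}

The static phases of a spherical spin glass in zero field are ordered by a
single rule. A concave zone of $1/\sqrt{\xi''}$ can grow a continuous part at
the top of the order parameter. A convex zone can open a step under which the
earlier history is replayed backwards. This rule gives the exact maximal number
of transitions for every sequence of zones, and it shows that the maximum for
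$n$ interactions is of order $2^n$.

We have not found the exact value of ${\cal T}_n$; the ratio of the two bounds
in Eq.~(\ref{eq:main}) tends to $4/3$. We have counted changes of the replica
symmetry breaking scheme and have not studied the thermodynamic order of each
transition. Our examples are finely tuned, and the glass-to-glass transitions
that we exhibit lie in a narrow range of temperatures.

\appendix

\section{Properties of the profiles}
\label{app:prof}

Property (P1) is contained in the rule of signs of Jagannath and
Tobasco.\cite{JT18,JT17} We include a short proof because its first step is
used again later. Write $\phi=\phi_q$ and $h=h_q$, and call a component of
$\{h>0\}$ a \emph{gap}. On a gap $\phi$ is affine, and $h=h'=0$ at both ends.
Hence
\begin{equation}
\label{eq:signs}
D-\phi\ \text{ takes the signs }+,-,+\text{ in this order inside each gap.}
\end{equation}
A gap therefore cannot lie in a concave zone. Two gaps cannot lie in the same
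convex zone, since the convex function $D-\phi$ cannot have the signs $-,+,-$.
At most $r$ gaps contain an inflection point. So there are finitely many gaps,
and the zero set of $h$ consists of finitely many points and intervals. On the
intervals $\phi=D$, and they belong to $\supp\nu$ because $D''$ has isolated
zeros. This proves (P1), and it shows that $y(q)$ is finite.

Since $h\ge0$ and $h(q)=h'(q)=0$, there are points $s\uparrow q$ with
$h''(s)\ge0$, that is, with $\phi(s)\le D(s)$. This gives both parts of (P2).

For (P3) we need bounds that are locally uniform in $q$. Integration by parts
gives $\int_0^q\phi h''=-\int h\,d\nu=0$, and $h'(q)=0$ means
$\int_0^q\phi^{-2}=\xi'(q)$. Using $\phi(t)\ge\phi(0)(1-t/q)$ and the
Cauchy-Schwarz inequality,
\begin{equation}
\phi(0)\frac{\xi(q)}q\le\int_0^q\xi''\phi=\int_0^q\frac1\phi
\le\sqrt{q\,\xi'(q)} .
\end{equation}
This bounds $\phi$ from above. If $\phi$ is affine on $[q/2,q]$, then
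$y(q)\le2\phi(0)/q$. Otherwise either $\phi=D$ near $q$, or the last gap lies in
$[q/2,q]$ and $\phi$ meets $D$ twice in it. In both cases $y(q)$ is a value of
$|D'|$ on $[q/2,q]$. Finally, $\phi(q-t)\le\phi(q)+y(q)t$ gives
$\xi'(q)\,\phi(q)\,[\phi(q)+qy(q)]\ge q$, which bounds $\phi$ from below.

The functions $\phi_q(q\,\cdot)$ are thus locally uniformly Lipschitz and bounded
away from $0$ and $\infty$. The conditions $h\ge0$, $h(q)=h'(q)=0$ and
$\int\phi h''=0$ pass to uniform limits, so every limit point is a profile.
Uniqueness now gives (P3).

\section{The comparison of two solutions}
\label{app:comp}

The argument is in the spirit of the oscillation theory of fourth order
differential equations.\cite{LN} All functions to which we apply it have
bounded slope. We have
\begin{equation}
G''=-\omega\psi,\qquad\psi''=\nu_1-\nu_2,\qquad
\omega=\frac{\phi_1+\phi_2}{\phi_1^2\phi_2^2}>0 .
\end{equation}
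On $\supp\nu_1$ we have $G=h_{\phi_2}\ge0$, and on $\supp\nu_2$ we have $G\le0$.
So $\psi$ is convex where $G>0$, it is concave where $G<0$, and $G\psi''\ge0$.
The quantity $W=G\psi'-G'\psi$ vanishes at $0$ and obeys
$W'=G\psi''+\omega\psi^2\ge\omega\psi^2$. At any zero $s$ of $G$, therefore,
\begin{equation}
\label{eq:W}
-G'(s)\psi(s)\ge\int_0^s\omega\psi^2 .
\end{equation}
This proves (C1), and with it the uniqueness of profiles.

For (C2), note first that $\psi(s_0)\le0$. If $G'(s_0)>0$ this follows from
Eq.~(\ref{eq:W}), and if $G'(s_0)=0$ it follows from $G''(s_0)\ge0$. Now $\psi$
is convex on $[s_0,s]$. If $\psi(s)>0$, then $\psi'(s^-)>0$. If $\psi(s)\le0$,
then $\psi\le0$ on $[s_0,s]$, so $G$ is convex there and $G'(s)>0$.

For (C3), observe that $\psi$ is affine to the right of $s_0$ as long as $G$
stays positive. It suffices to show that $\psi<0$ there, for then $G$ is convex
and increasing and never returns to zero. There are two cases.

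If $G'(s_0)=0$, then $\psi(s_0)=0$ by (C1). So $\psi$ has a constant sign to
the right of $s_0$, and this sign is negative because $G>0$.

If $G'(s_0)>0$, then $G<0<G'$ just before $s_0$. Property (C2) with the indices
exchanged gives $\psi<0$ and $\psi'<0$ at such points. By concavity,
$\psi(s_0)<0$ and $\psi'(s_0^-)<0$. Neither $\nu_i$ has an atom at $s_0$, since
otherwise both $h_{\phi_i}$ would vanish there and $G'(s_0)$ would be zero. Thus
$\psi'(s_0^+)<0$, and $\psi$ stays negative.

\section{The number of concave zones}
\label{app:zones}

Let $f_j$ be the derivative of $\xi$ of order $j+2$, and put
\begin{equation}
Q_j=(j+3)f_{j+1}^2-(j+2)f_jf_{j+2}.
\end{equation}
Then $D''$ has the sign of $Q_0$. Let $Z_j$ be the largest number of points of
$(0,\infty)$ at which $Q_j<0$ and which are separated by points at which
$Q_j>0$. The number of concave zones is at most $Z_0$.

If $\deg f_j\le1$, then $Q_j\ge0$ and $Z_j=0$. Otherwise $f_{j+2}>0$ on
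$(0,\infty)$, and $V_j=Q_j/f_{j+2}$ satisfies
\begin{equation}
V_j'=\frac{f_{j+1}}{f_{j+2}^2}\,Q_{j+1},\qquad V_j\ge-(j+2)f_j .
\end{equation}
The leading coefficient of $Q_j$ is positive, so $V_j>0$ for large $q$. Take
$Z_j$ separated points at which $V_j<0$. After each of them $V_j$ increases
somewhere before it becomes positive. Before each of them, except possibly the
first, it decreases somewhere from a positive value. Hence $Z_{j+1}\ge Z_j-1$.

If $f_j(0)=0$, then $\liminf_{q\to0}V_j\ge0$. So $V_j$ also decreases before
the first point, and $Z_{j+1}\ge Z_j$. A unit can therefore be lost only when
$f_j(0)>0$ and $\deg f_j\ge2$, which requires $j=p_i-2$ with $i<n$. Since $Z_j$
eventually vanishes, $Z_0\le n-1$.

\section{A cascade of transitions}
\label{app:casc}

We show that if $D$ oscillates around a straight line on widely separated
scales, then every addition and every doubling takes place. Models with this
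property are given in Appendix~\ref{app:models}.

\subsection{The hypotheses}

Fix $K\ge2$. Consider a family of models indexed by $\delta\to0$. Each comes
with a point $a\in[0,1)$ and a non-increasing affine function $\lambda$,
positive on $[0,1]$. We treat two cases.
\begin{itemize}
\item[(I)] $a=0$ and $\lambda$ is tangent to $D$ at $0$. We set $j_0=2$, and
$\epsilon_2,\dots,\epsilon_K$ are alternating signs.
\item[(II)] $a\ge1/2$ and $\lambda=\phi_a$ on $[0,a]$. We set $j_0=0$ and
$\epsilon_j=(-1)^j$.
\end{itemize}
Put $\ell_j=(1-a)\delta^{2(K-j)+1}$ and $A_j=A\delta^{-j^2}$, where $A>0$ may
depend on $\delta$. We assume that
\begin{gather}
A_j^{-1}(D-\lambda)(a+\ell_jz)\ \to\ \epsilon_jz^j,\qquad j_0\le j\le K,
\label{eq:H1}\\
(1-a)\Big(|\lambda'|+\max_{[a,1]}|D'|\Big)=o(\lambda(a)),
\label{eq:H2}
\end{gather}
where the first limit holds in $C^2$ on compact subsets of $z\ge0$.

Define ${\cal N}$ by starting from $1$ in case (I) and from $2$ in case (II),
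and then, for $j=2,\dots,K$, adding one if $\epsilon_j=-1$ and doubling if
$\epsilon_j=+1$. We prove that \emph{for small $\delta$ the model has at least
${\cal N}-1$ transitions.}

Say that an affine function $L$ has \emph{order $j$} if
$L(a)-\lambda(a)=O(A_j)$ and $L'-\lambda'=O(A_j/\ell_j)$. For $j\ge1$, a line
of order $j$ satisfies the corresponding bounds of order $j+1$ with $o$ in
place of $O$. By Eqs.~(\ref{eq:H1}) and (\ref{eq:H2}), $D$ and all lines of
order $K$ equal $\lambda(a)(1+o(1))$ on $[a,1]$, with slopes
$o(\lambda(a)/(1-a))$. So if $h(b)=h'(b)=0$ at some $b\ge a$, and we continue
with such a line $L$, then
\begin{equation}
\label{eq:hint}
h(s)=\int_b^s(s-t)\,\omega(t)\,(D-L)(t)\,dt,\qquad
\omega=\frac{D+L}{D^2L^2}=\frac{2+o(1)}{\lambda(a)^3}.
\end{equation}
Let $L_b$ be the line tangent to $\phi_b$ at $b$ from the left. If $b\ge a$ and
$L_b$ has order $K$, then Eq.~(\ref{eq:real}) holds at $q=b$. Thus $b=q_\beta$
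for some $\beta$.

\subsection{Adding a step}

Let $0\le b<R<1$. Start from $\phi_b$, or from a prescribed positive value if
$b=0$, and continue on $[b,R]$ with constant slope $-y$. Call the resulting
slack function $h^y$, that is, $h^y=h_\phi$ for this continuation. It increases
with $y$ at every point of $(b,R]$. Suppose there are $y_0<y_1$, with
$y_0\ge y(b)$ if $b>0$ and $y_0\ge0$ if $b=0$, and a point $b^+\in(b,R)$, such
that
\begin{itemize}
\item[(i)] $h^{y_0}\ge0$ on $[b,b^+]$, $h^{y_0}(R)>0$, and $h^{y_0}$ is
negative somewhere;
\item[(ii)] the continuation with $y=y_1$ is positive and has $h^{y_1}\ge0$.
\end{itemize}
Let $y^*\in(y_0,y_1]$ be the least value for which $h^y\ge0$. This continuation
is admissible on $[0,R]$. For $y_0\le y<y^*$ the negative values of $h^y$ occur
in $[b^+,R]$. So $h^{y^*}$ has a largest zero $b^*$, and $b^+\le b^*<R$. The
restriction to $[0,b^*]$ is the $b^*$-profile. If $b>0$ it has a kink at $b$.
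Hence
\begin{equation}
\label{eq:star}
S(b^*)=S(b)\cup\{b^*\}.
\end{equation}

Now carry this out from two points $b_1<b_2$ with the same $R$, obtaining
$\phi_1$ and $\phi_2$. We claim that
\begin{equation}
\label{eq:order}
b_2<b_1^*\quad\Longrightarrow\quad b_2^*<b_1^* .
\end{equation}
We have $G(b_2)\le0\le G(b_1^*)$. If $G(b_1^*)=0$, both slack functions vanish
at $b_1^*$, and (C1) gives $\phi_1=\phi_2$ on $[0,b_1^*]$. This is impossible,
since only $\phi_2$ has a kink at $b_2$. So $G(b_1^*)>0$, and the last zero
$s_0$ of $G$ before $b_1^*$ satisfies $s_0\ge b_2>0$. By (C3), $G>0$ on
$[b_1^*,R]$. Then $h_{\phi_2}>0$ there, which proves Eq.~(\ref{eq:order}).

\subsection{The induction}

At step $j\ge2$ we produce an increasing list of positive points in
$[a,a+2\ell_j]$, grouped in consecutive pairs, with the following properties.
The two points of a pair have the same scheme, and consecutive pairs have
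different schemes. Every $L_b$ has order $j$. The last scheme ends with $\F$ if
$\epsilon_j=-1$, and with $\A$ if $\epsilon_j=+1$. We show that the number of
pairs plus one, which counts the PM phase, follows the recursion for
${\cal N}$.

\emph{Initial list.} In case (I) with $\epsilon_2=-1$ we start with the empty
list.

In case (I) with $\epsilon_2=+1$, step $2$ consists of the pair
$(\ell_2,2\ell_2)$. Indeed, $D$ is convex on $[0,2\ell_2]$, so both points lie
in the first reversal stage and have scheme $\A\A$. Their lines meet $D$ twice
in $[0,2\ell_2]$ by Eq.~(\ref{eq:signs}), and so have order $2$.

In case (II), Eq.~(\ref{eq:H1}) with $j=0$ shows that $a$ is stable, and
$h_\lambda>0$ on some interval $(a,a+\eta]$. We start with a pair $(a,a')$,
where $a<a'<a+\eta$. For $a'$ close enough to $a$ we have $P(a')=0$ by
Eq.~(\ref{eq:rev}), and $L_{a'}$ is as close to $\lambda$ as we wish by (P3).

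\emph{A step with $\epsilon_j=-1$.} Let $b=a+\ell_j$, and let $\theta_t$ be the
tangent to $D$ at $t$. Equation~(\ref{eq:H1}) gives $\lambda(b)>D(b)$ and
\begin{equation}
\label{eq:tang}
\theta_t(b)-D(b)=-\int_t^b(b-s)D''(s)\,ds>0,\qquad a\le t<b .
\end{equation}
We claim that $b$ is not isolated in $S(b)$. Suppose it is. Then $\phi_b=L_b$
on $[P(b),b]$, and $L_b(b)\le D(b)$. We first find points $t_1<t_2$ in $[a,b]$
with
\begin{equation}
\label{eq:t12}
(D-L_b)(t_1)>0>(D-L_b)(t_2).
\end{equation}
If the last gap of $h_b$ lies in $[a,b]$, they exist by Eq.~(\ref{eq:signs}).
Otherwise we are in case (II), with $P(b)<a$ and $h_b(a)>0$. Apply (C2) to
$\phi_1=\lambda$ and $\phi_2=\phi_b$ at $s=a$. The first alternative would give
$L_b(b)>\lambda(b)>D(b)$, which is false. So $L_b(a)\le\lambda(a)<D(a)$ and
$h_b'(a)>0=h_b'(b)$. We may then take $t_1=a$, and for $t_2$ a point where
$h_b''<0$.

By Eq.~(\ref{eq:t12}) there is $t\in(t_1,t_2)$ at which $D-L_b$ and its
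derivative are both negative. Then $\theta_t(b)<L_b(b)\le D(b)$, contrary to
Eq.~(\ref{eq:tang}). This proves the claim.

So the scheme of $b$ ends with $\F$. Since $D$ is concave on
$[b,a+2\ell_j]$, the point $a+2\ell_j$ has the same scheme, by
Eq.~(\ref{eq:cont}). The lines of both points are tangents to $D$ and have
order $j$. We append this pair to the list.

\emph{A step with $\epsilon_j=+1$.} We take $R=a+\ell_j$ and add a step from
each point $b$ of the list, and also from $b=0$ with initial value $\lambda(0)$.
Below, $C$ denotes a large constant independent of $\delta$.

We first verify (i). Let $j\ge3$ and $b\ge a$; in case (I) this includes $b=0$.
Choose $y_0=-\lambda'+CA_{j-1}/\ell_{j-1}$ and $b^+=a+3\ell_{j-1}$. Then
$y_0\ge y(b)$ if $b>0$, and $y_0>-D'$ on $[a,b^+]$. The line therefore stays
below $D$ on $[b,b^+]$, and $h^{y_0}\ge0$ there. This line $L$ has order $j-1$,
so
\begin{equation}
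A_{j-1}^{-1}(D-L)(a+\ell_{j-1}z)=-z^{j-1}+O(1+z).
\end{equation}
As $j-1\ge2$, Eq.~(\ref{eq:hint}) makes $h^{y_0}$ negative at
$a+z_*\ell_{j-1}$ for a large constant $z_*$. On the next scale
$A_j^{-1}(D-L)(a+\ell_jz)\to z^j$, so $h^{y_0}(R)>0$.

The remaining situations occur in case (II). They are $b=0$ at any step, and
$b=a,a'$ at step $2$. For $b=0$ and $b=a$ we take $y_0=-\lambda'$ and
$b^+=a+\eta$, so that $h^{y_0}=h_\lambda$. By Eqs.~(\ref{eq:H1}) and
(\ref{eq:hint}) this function is negative at $a+\ell_1$ and positive at $R$. For
$b=a'$ we take $y_0=y(a')$. The same two signs hold if $a'$ is close enough to
$a$, and $b^+$ exists because $a'$ is stable.

For (ii) take $y_1=-\lambda'+CA_j/\ell_j$ if $b\ge a$. If $b=0$ in case (II),
take $y_1=-\lambda'+CA_j/a$. Either line has order $j$, is positive on $[b,R]$,
and lies below $D$ on $[\max(a,b),R]$. In the second situation it also lies
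below $\lambda$, so $h^{y_1}\ge0$ on $[0,a]$ and $(h^{y_1})'(a)\ge0$. Thus
$h^{y_1}\ge0$ on $[0,R]$ in both. The line with slope $-y^*$ lies between those
with slopes $-y_0$ and $-y_1$, so $L_{b^*}$ has order $j$.

We add the step from $b=0$ a second time, with a slightly smaller initial
value. Conditions (i) and (ii) persist. The two resulting profiles differ at
$0$, so by uniqueness they end at different points. These form a pair with
scheme $\A\A$.

In every case $b^+$ exceeds the point that follows $b$ in the list, if there is
one. By Eq.~(\ref{eq:order}) the new points come in the order opposite to that
of the old ones, and they all lie above the old list. By Eq.~(\ref{eq:star})
their schemes are the old ones with $\A$ appended, followed by $\A\A$. No
positive point has scheme $\A$, so consecutive pairs still have different
schemes. A list of $m$ pairs has become one of $2m+1$ pairs, and $m+1$ has
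doubled.

\emph{Conclusion.} After step $K$ there are ${\cal N}-1$ pairs. Each of their
points equals $q_\beta$ for some $\beta$, and these values increase along the
list by Sec.~\ref{temp}. Write them as
$\beta_1<\beta_1'<\beta_2<\beta_2'<\cdots$, and take $\beta_0'<\beta_1$ in the PM
phase. The ${\cal N}-1$ intervals $[\beta'_{i-1},\beta_i]$ are disjoint, and each
has different schemes at its two ends. Each therefore contains a transition.

\section{The models with many transitions}
\label{app:models}

The polynomial $E(w)=\sum_{k=j_0}^K\epsilon_k\delta^{k^2}w^k$ satisfies
\begin{equation}
\delta^{j^2}E(\delta^{-2j}z)=\sum_k\epsilon_k\delta^{(k-j)^2}z^k\ \to\
\epsilon_jz^j\qquad(\delta\to0).
\end{equation}
Let $e(u)$ be the positive multiple of $E(\delta^{-2K-1}u)$ with leading
coefficient $\pm1$. To obtain Eq.~(\ref{eq:H1}) it is enough that, for each
fixed $\delta$, a positive multiple of $(D-\lambda)(a+(1-a)u)$ can be made
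arbitrarily close to $e(u)$ in $C^2[0,1]$. We arrange this while making the
ratio of the two sides in Eq.~(\ref{eq:H2}) arbitrarily small.

\subsection{Prescribed zones}

Given $r+1$ alternating zones, let $K=r+2$. Take $\epsilon_2=-1$ if the first
zone is concave and $\epsilon_2=+1$ if it is convex. Set $a=0$,
$\lambda(q)=1-\tau q$, and define $\xi$ by $\xi(0)=\xi'(0)=0$ and
\begin{equation}
\xi''(q)=\sum_{k=0}^{K}(k+1)\tau^kq^k-2\tau^{K+1/2}e(q).
\end{equation}
For small $\tau$ all coefficients are positive. Since
$\xi''=\lambda^{-2}-2\tau^{K+1/2}e+O(\tau^{K+1})$, we have
\begin{equation}
\tau^{-K-1/2}(D-\lambda)\ \to\ e\quad\text{in }C^K[0,1]\qquad(\tau\to0).
\end{equation}
The line $\lambda$ is tangent to $D$ at $0$ because $e(q)=O(q^2)$. Both slopes
in Eq.~(\ref{eq:H2}) are $O(\tau)$. Thus case (I) applies.

The $K$-th derivative of $D$ has no zero on $[0,1]$, so $D''$ has at most $r$
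zeros there. Its signs at $\ell_2,\dots,\ell_K$ are
$\epsilon_2,\dots,\epsilon_K$. The zones are therefore exactly the prescribed
ones, and Appendix~\ref{app:casc} shows that the bound in
Eq.~(\ref{eq:table}) is attained.

\subsection{A prescribed number of interactions}

Let $n\ge2$ and $K=2n-2$. In case (II) the recursion reads $2,4,5,10,\dots$ and
ends at ${\cal N}=3\cdot2^{n-1}-2$. It remains to realize this case with $n$
integer exponents. The leading coefficient of $e$ is now $+1$.

\emph{Real exponents.} Let $k_i>0$ and $w_i>0$, $i=2,\dots,n$, be the nodes and
weights of the Gauss quadrature with $n-1$ nodes for the measure $ke^{-k}dk$ on
$(0,\infty)$. It is exact for polynomials of degree less than $K$. Put
$\pi(k)=\prod_i(k-k_i)$ and $Y(t)=\sum_iw_ie^{k_it}$. Since
$(1-t)^{-2}=\int_0^\infty e^{kt}ke^{-k}dk$,
\begin{equation}
Y(t)=\frac1{(1-t)^2}-\gamma t^K+O(t^{K+1}),\qquad
\gamma=\frac1{K!}\int_0^\infty\pi(k)^2ke^{-k}dk>0 .
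\end{equation}
Applying the quadrature to the polynomial $[1-\pi(k)^2/\pi(0)^2]/k$ gives
\begin{equation}
B:=1-\sum_{i}\frac{w_i}{k_i}=\int_0^\infty\frac{\pi(k)^2}{\pi(0)^2}e^{-k}dk>0 .
\end{equation}

The map from $(w_i,k_i)$ to the first $K$ Taylor coefficients of $Y$ has a
confluent Vandermonde Jacobian, so it is locally invertible. For small $\rho>0$
we can therefore change the $w_i$ and $k_i$ by $O(\rho)$ so that the Taylor
coefficients of $Y$ of degree less than $K$ are those of
$(1-t)^{-2}-\gamma\rho^Ke(t/\rho)$. The coefficient of $t^K$ changes by
$O(\rho)$, and $B$ stays positive. With these new values, which we now keep
fixed,
\begin{equation}
\label{eq:Y}
Y(\rho u)^{-1/2}-(1-\rho u)=\frac\gamma2\,\rho^K\,[e(u)+O(\rho)]
\quad\text{in }C^2[0,1].
\end{equation}

\emph{Integer exponents.} It is convenient to place $a$ at $1$ for the moment
and to rescale afterwards. For a large number $M$ take $\lambda(q)=\zeta-q$
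with $\zeta=1+1/M$. Then
\begin{equation}
\label{eq:hl}
h_\lambda(q)=\sum_{k\ge2}\frac{(q/\zeta)^k}{k}-\xi(q).
\end{equation}
The conditions $h_\lambda(1)=h'_\lambda(1)=0$ read
\begin{equation}
\label{eq:two}
\sum_{i=1}^nc_i=\ln(M+1)-\frac M{M+1},\qquad
\sum_{i=1}^nc_i\,\frac{p_i}M=\frac M{M+1}.
\end{equation}
Choose $p_1=\lfloor BM/\ln M\rfloor$ and $p_i=\lfloor k_iM\rfloor$ for $i\ge2$.
Put $c_i=w_i/k_i^2$ for $i\ge3$, and solve the linear system (\ref{eq:two}) for
$c_1$ and $c_2$. As $M\to\infty$ this gives $c_1=\ln M+O(1)$ and
$c_2\to w_2/k_2^2$, so all coefficients are positive. Moreover
$c_1p_1^2/M^2\to0$. Hence
\begin{equation}
M^{-2}\xi''(1+t/M)\to Y(t),\qquad M(D-\lambda)(1+t/M)\to Y(t)^{-1/2}-(1-t),
\end{equation}
with all derivatives, uniformly for $0\le t\le\rho$.

Now put $a=(1+\rho/M)^{-1}$ and replace $\xi(q)$ by $\xi(q/a)$. This replaces
$D(q)$, $\lambda(q)$ and $h_\lambda(q)$ by $aD(q/a)$, $a\lambda(q/a)$ and
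$h_\lambda(q/a)$, and it maps $0\le t\le\rho$ onto $[a,1]$. For each $\delta$
take first $\rho$ small and then $M$ large. Equation~(\ref{eq:Y}) gives
Eq.~(\ref{eq:H1}), and the ratio in Eq.~(\ref{eq:H2}) is $O(\rho)$.

\emph{The initial profile.} We must still check that $\lambda=\phi_a$ on
$[0,a]$, that is, that $h_\lambda\ge0$ there. The power series (\ref{eq:hl}) has
at most $n$ negative coefficients, and hence at most $2n$ changes of sign. By
Descartes' rule for power series,\cite{PS} $h_\lambda$ has at most $2n$ positive
zeros within its radius of convergence, counted with multiplicity.

There is a double zero at $a$. By Eqs.~(\ref{eq:H1}) and (\ref{eq:hint}), whose
derivation for $L=\lambda$ uses only $h_\lambda(a)=h_\lambda'(a)=0$, the value
$h_\lambda(a+\ell_j)$ has the sign $(-1)^j$ for $j=0,\dots,K$. This gives
$K=2n-2$ further zeros above $a$. So there is no zero in $(0,a)$, and
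$h_\lambda''(a)>0$ shows that $h_\lambda>0$ on this interval.

All the hypotheses of case (II) hold. The model has $n$ interactions and at
least $3\cdot2^{n-1}-3$ transitions, which completes the proof of
Eq.~(\ref{eq:main}).

\end{document}
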